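\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Inertial manifolds via spatial averaging: the optimal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact range of validity of the Spatial Averaging Principle of J.~Mallet-Paret and G.R.~Sell. One explicit condition on the spectral gap, the width of the intermediate modes, the Lipschitz constant and the averaging error is necessary and sufficient for the existence of a quadratic regulator problem with a uniformly nonoscillating stable Lagrange bundle, for the strong cone condition, and for the persistence of the gap under all admissible stationary perturbations. For the particular Hamiltonian systems introduced by M.M.~Anikushin we also determine the exact range of existence and nonoscillation of the bundles.
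\end{abstract}

\tableofcontents

\section{Introduction}

An inertial manifold reduces the long-time behaviour of a dissipative system to finitely many ordinary differential equations, and one wants to know how much spectral separation this requires. Consider
\begin{equation}\label{eq:nonlinear}
\dot u=-A_0u+F(u),
\end{equation}
where $A_0$ is self-adjoint with eigenvalues $0<\lambda_1\le\lambda_2\le\ldots$ and $F$ has Lipschitz constant $\Lambda$. If nothing else is known about $F$, the answer is the Spectral Gap Condition $\mu>\Lambda$, where $\mu=(\lambda_{N+1}-\lambda_N)/2$. This optimal form is due to M.~Miklav\v{c}i\v{c} \cite{Mik} and A.V.~Romanov \cite{Rom} (see also the survey of S.~Zelik \cite{Z}).

The Spatial Averaging Principle of J.~Mallet-Paret and G.R.~Sell \cite{MPS} uses one more piece of information. On the \textit{intermediate modes}, whose eigenvalues lie within a distance $k$ of the gap, $F'(u)$ is assumed to differ from a scalar operator by at most $\delta$. Several explicit sufficient conditions are known in this setting. That of S.~Zelik \cite[(2.101)]{Z} requires $k>4\Lambda$ and
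\begin{equation}\label{eq:Zelik}
\delta+\frac{2\Lambda^2}{k-4\Lambda}<\mu.
\end{equation}
A.~Kostianko, X.~Li, C.~Sun and S.~Zelik \cite{KLSZ} treat a wider class of equations. For \eqref{eq:nonlinear} their condition reads $\delta<\mu/4$, $k\ge4\Lambda+32\Lambda^2/\mu$ (see \cite[Remark 4.3]{A}).

M.M.~Anikushin \cite{A} connected the principle with nonstationary quadratic optimization, in the spirit of R.~Fabbri, R.~Johnson and C.~N\'u\~nez \cite{FJN}. He associated with it a nonautonomous Hamiltonian system and proved \cite[Theorems 4.1 and 4.4]{A} that this system has a uniformly nonoscillating stable Lagrange bundle if
\begin{equation}\label{eq:Anik}
\delta\le\frac{\mu}{\sqrt5},\qquad k\ge\Lambda+\Lambda\sqrt{1+4\Lambda^2/\mu^2},\qquad k\ge\Lambda+\frac{5\Lambda^2}{\mu}.
\end{equation}
The last inequality serves only for the nonoscillation. Each of these three results needs $k(\mu-\delta)>2\Lambda^2$, and we are not aware of any matching necessary condition.

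Here we find the exact condition. Let $\kappa$ be the distance from $\{\lambda_N,\lambda_{N+1}\}$ to the eigenvalues of the nonintermediate modes\footnote{The window $[\lambda_N-k,\lambda_{N+1}+k]$ gives $\kappa>k$, and the window $[\lambda_N-k,\lambda_N+k]$ gives $\kappa>k-2\mu$. The second is written in \cite{A}, but the estimates there use $\kappa\ge k$, so we read the theorems of \cite{A} with the first. Our results hold for any window.}. The condition is

\medskip\noindent\textbf{(SA)}\quad $\kappa>2(\Lambda-\mu)$ and, whenever $0\le s\le\Lambda-\mu$,
\begin{equation}\label{eq:SA}
\Phi(s):=\frac{\Lambda^2-(\mu-s)^2}{\kappa}+\frac{\Lambda^2-(\mu+s)^2}{\kappa-2s}<2(\mu-\delta).
\end{equation}
It holds trivially if $\mu>\Lambda$. For $\mu\le\Lambda$ we have (see Remark \ref{rem:simple})
\begin{equation}\label{eq:simple}
\kappa(\mu-\delta)\ge\Lambda^2\ \Longrightarrow\ \text{(SA)}\ \Longrightarrow\ \kappa(\mu-\delta)>\Lambda^2-\mu^2.
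\end{equation}

Our main result is Theorem \ref{th:main}. For every given $A_0$, it shows that (SA) is equivalent to each of the following: some regulator problem which describes the admissible perturbations has a uniformly nonoscillating stable Lagrange bundle of index $N$; the strong cone condition holds; no admissible constant perturbation closes the $N$th gap. Thus (SA) cannot be improved by another choice of quadratic forms or cones. As with the Spectral Gap Condition, necessity refers to the whole class of perturbations, and a particular equation may behave better.

To reach (SA) we need a new quadratic constraint. For the Hamiltonian system of \cite{A} itself, Theorem \ref{th:old} replaces \eqref{eq:Anik} by the necessary and sufficient condition
\begin{equation}\label{eq:oldsharp}
\delta<\frac\mu2,\qquad \kappa>\Lambda-(\mu-\delta)+\Lambda\sqrt{1+4\Lambda^2/\mu^2},
\end{equation}
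and shows that nonoscillation needs no additional hypothesis. For example, let $\Lambda=1$, $\mu=1/2$ and $\delta=1/5$. Then \eqref{eq:Anik} requires $k\ge11$ and \eqref{eq:Zelik} requires $k>32/3$. The critical width is about $4.82$ in \eqref{eq:oldsharp} and about $2.56$ in (SA).

Section \ref{sec:prel} contains an inequality for operators with a nearly scalar compression and two lemmas on separation of spectra. In Section \ref{sec:stat} we construct the quadratic constraint when (SA) holds and an extremal perturbation when it fails. In Section \ref{sec:nonosc} we study the Hamiltonian systems, prove the criterion and apply it to inertial manifolds, including an asymptotically optimal version for the equations of \cite{KLSZ}.

\section{Preliminaries}\label{sec:prel}

Let $\HH$ be an infinite-dimensional real Hilbert space, and let $A_0$ be a positive-definite self-adjoint operator in $\HH$ with compact resolvent and orthonormal eigenbasis $e_j$, $A_0e_j=\lambda_je_j$. Fix $N\ge1$ with $\lambda_N<\lambda_{N+1}$. Let $\mathcal P_N$ be the orthogonal projector onto the span of $e_1,\dots,e_N$, let $\Q_N:=1-\mathcal P_N$, and put
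\[
\alpha:=\frac{\lambda_N+\lambda_{N+1}}2,\qquad A:=\alpha-A_0,\qquad \Sigma:=\mathcal P_N-\Q_N .
\]
We write $\Sigma e_j=\sigma_je_j$. Fix any finite set $\mathsf I\ni N$ of intermediate indices. Let $\I$ be the orthogonal projector onto the corresponding modes, $\C:=1-\I$ and $\kappa:=\min_{j\notin\mathsf I}|\lambda_j-\alpha|-\mu\ge0$. Then
\begin{equation}\label{eq:SigmaA}
\Sigma A\ge\mu\I+(\mu+\kappa)\C.
\end{equation}
For fixed $\Lambda,\delta>0$ and $a\in\RR$ put
\[
\K(a):=\{L\in\mathcal L(\HH)\ |\ \|L\|\le\Lambda,\ \|\I L\I-a\I\|\le\delta\}.
\]
An operator is \textit{admissible} if it belongs to some $\K(a)$. If $L$ is admissible, then so is $\theta L$ for $|\theta|\le1$.

\subsection{Operators with a nearly scalar compression}

For $d>\Lambda$ and $x<d$ put
\begin{equation}\label{eq:psi}
\psi_d(x):=\frac{dx-\Lambda^2}{d-x}=x-\frac{\Lambda^2-x^2}{d-x}=\frac{d^2-\Lambda^2}{d-x}-d.
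\end{equation}
This function is increasing and fixes $\pm\Lambda$. The next lemma uses the bound $\|L\|\le\Lambda$ for all blocks of $L$ at once. Its proof rests on the secant bound for $1/t$ known from operator versions of the Kantorovich inequality (see A.W.~Marshall and I.~Olkin \cite{MO}).

\begin{lemma}\label{lem:compression}
Let $L\in\K(a)$. Suppose that $m>0$, $s\in\RR$, $d>\max\{\Lambda,m+|s|\}$ and
\begin{equation}\label{eq:psicond}
\psi_d(m-s)\ge\delta-a,\qquad \psi_d(m+s)\ge\delta+a.
\end{equation}
Then $D:=m\I+d\C$ satisfies
\begin{equation}\label{eq:weighted}
|D^{-1/2}(L-s\I)v|^2\le\ip{Dv}{v}\quad\text{for all }v\in\HH.
\end{equation}
\end{lemma}
\begin{proof}
In $\HH\times\HH$ put $S(v,w):=(L^*w,Lv)$ and $\Pi(v,w):=(\I v,\I w)$. On $\Ran\Pi$ put $E(v,w):=(w,v)$ and $T:=d-m+sE>0$. The operator $S$ is self-adjoint, $\|S\|\le\Lambda$, and $\Pi S\Pi\ge aE-\delta$ on $\Ran\Pi$. Since $(d+t)^{-1}\le(d-t)/(d^2-\Lambda^2)$ for $|t|\le\Lambda$, on $\Ran\Pi$ we have
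\[
\Pi(d+S)^{-1}\Pi\le\frac{d+\delta-aE}{d^2-\Lambda^2}\le T^{-1}.
\]
Here the second inequality, taken on the eigenspaces $E=\pm1$, is exactly \eqref{eq:psicond}. For $z\in\HH\times\HH$ and $\zeta:=T\Pi z$ we have $\ip{T^{-1}\zeta}{\zeta}=\ip{\zeta}{z}$, and the Cauchy inequality gives
\[
\ip{\zeta}{z}^2\le\ip{(d+S)^{-1}\zeta}{\zeta}\,\ip{(d+S)z}{z}\le\ip{\zeta}{z}\,\ip{(d+S)z}{z}.
\]
Hence $\ip{T\Pi z}{z}\le\ip{(d+S)z}{z}$. For $z=(v,w)$ this reads
\[
-2\ip{(L-s\I)v}{w}\le\ip{Dv}{v}+\ip{Dw}{w}.
\]
Taking $w=-D^{-1}(L-s\I)v$ gives \eqref{eq:weighted}.
\end{proof}

\subsection{Monotone quadratic forms and separation of spectra}

For $L\in\mathcal L(\HH)$, the operator $-A_0+L$ has compact resolvent and generates an analytic semigroup. Let $\rho_1,\rho_2,\ldots$ be the eigenvalues of $A_0-L$, counted with algebraic multiplicity and ordered by increasing real part. We call $L$ \textit{separating} if $\operatorname{Re}\rho_N<\operatorname{Re}\rho_{N+1}$. A bounded quadratic form is \textit{of index $N$} if it is positive on $\Ran\mathcal P_N\setminus\{0\}$ and negative on $\Ran\Q_N\setminus\{0\}$. We need a version of the standard inertia argument.

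\begin{lemma}\label{lem:inertia}
Let $M=\nu-A_0+L$ with $\nu\in\RR$, and let a form $V$ of index $N$ be nondecreasing along the solutions of $\dot v=Mv$.
\begin{enumerate}
\item[1)] If there is no nonzero periodic or constant solution, then $L$ is separating.
\item[2)] If $Mz=0$ and $V(z)=0$ for some $z\ne0$, then $L$ is not separating.
\end{enumerate}
\end{lemma}
\begin{proof}
A subspace on which $V\ge0$ meets $\Ran\Q_N$ trivially, so its dimension is at most $N$. Likewise, a subspace on which $V\le0$ has codimension at least $N$. Let $\HH=\mathbb E^u\oplus\mathbb E^c\oplus\mathbb E^s$ be the spectral decomposition for $M$ according to the sign of the real part. Letting $t\to-\infty$ and $t\to+\infty$, we see that $V\ge0$ on $\mathbb E^u$ and $V\le0$ on $\mathbb E^s$.

In case 1) we have $\mathbb E^c=\{0\}$, and so $\dim\mathbb E^u=N$. In case 2) the same limits give $V\ge0$ on $\mathbb E^u\oplus\RR z$ and $V\le0$ on $\mathbb E^s\oplus\RR z$. Thus $\dim\mathbb E^u\le N-1$ and $\operatorname{codim}\mathbb E^s\ge N+1$, that is, $\operatorname{Re}\rho_N=\operatorname{Re}\rho_{N+1}=\nu$.
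\end{proof}

The next lemma describes a collision of eigenvalues of opposite type in the sense of M.G.~Krein (see I.~Gohberg, P.~Lancaster and L.~Rodman \cite{GLR} for the matrix theory).

\begin{lemma}\label{lem:collision}
Let $L\in\mathcal L(\HH)$ be such that $\Sigma L$ is self-adjoint. Suppose that some nonzero $z\in\mathcal D(A_0)$ satisfies
\begin{equation}\label{eq:neutral}
\ip{\Sigma z}{z}=0,\qquad\ip{\Sigma(A+L)z}{z}\le0.
\end{equation}
Then $\theta L$ is not separating for some $\theta\in[0,1]$.
\end{lemma}
\begin{proof}
The set of $(\theta,s)\in[0,1]\times\RR$ with $G:=\Sigma(A+\theta L-s)\ge0$ is closed and contains $(0,0)$. Testing on $e_N$ and $e_{N+1}$ shows that it is bounded. Take a point of this set with the largest $\theta$. We claim that $\operatorname{Ker}G$ contains some $z_0\ne0$ with $\ip{\Sigma z_0}{z_0}=0$.

If $\theta=1$, then $\ip{Gz}{z}\le0$ and we take $z_0=z$. Let $\theta<1$ and suppose the claim is false. Then for one choice of sign and some $c>0$ we have $\pm\ip{\Sigma v_0}{v_0}\ge c|v_0|^2$ on the finite-dimensional space $\operatorname{Ker}G$. Since $G$ is self-adjoint with compact resolvent, we may also assume that $G\ge c$ on $(\operatorname{Ker}G)^\perp$. For the corresponding decomposition $v=v_0+v_1$ and $t>0$,
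\[
\ip{(G\pm t\Sigma)v}{v}\ge c|v_1|^2+t\bigl(c|v_0|^2-2|v_0||v_1|-|v_1|^2\bigr).
\]
So $G\pm t\Sigma$ is positive-definite for small $t$, and $\theta$ can be increased. This contradiction proves the claim.

Since $G\ge0$, the form $\ip{\Sigma v}{v}$ is nondecreasing along $\dot v=\Sigma Gv$. Now apply item 2) of Lemma \ref{lem:inertia}.
\end{proof}

\section{Stationary case: the optimal inequality}\label{sec:stat}

\subsection{Quadratic constraints}

Under (SA) all operators from $\K(a)$ obey a single quadratic constraint, whose weights depend on $a$.

\begin{proposition}\label{prop:constraint}
Let (SA) hold. Then there are $\varepsilon>0$ and a continuous function $s\colon\RR\to[-\Lambda,\Lambda]$, depending only on $\mu,\kappa,\Lambda,\delta$, such that
\[
D_a:=(\mu-\varepsilon)\I+(\mu+\kappa-|s(a)|-\varepsilon)\C\ge\varepsilon
\]
and the quadratic form
\begin{equation}\label{eq:G}
\mathcal G_a(v,\xi):=|D_a^{-1/2}(\xi-s(a)\I v)|^2-\ip{D_av}{v}
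\end{equation}
satisfies $\mathcal G_a(v,Lv)\le-\varepsilon|v|^2$ for all $a\in\RR$, $L\in\K(a)$ and $v\in\HH$.
\end{proposition}
\begin{proof}
By continuity and compactness, (SA) remains true when $\mu$ is replaced by a slightly smaller $m>0$ with $m\ne\Lambda$. Write $\Phi_m$ for the corresponding function in \eqref{eq:SA} and put $\varepsilon:=(\mu-m)/2$. Then $D_a=D+\varepsilon$, where $D=m\I+(m+\kappa-|s(a)|)\C$. So it suffices to obtain \eqref{eq:weighted} for this $D$ with $|s(a)|\le\kappa/2$. If $m>\Lambda$, we take $s\equiv0$.

Let $m<\Lambda$. For $0\le s<\kappa/2$ put $d:=m+\kappa-s$. Then $d>m+\kappa/2>\max\{\Lambda,m+s\}$. By \eqref{eq:psi},
\begin{equation}\label{eq:sum}
\psi_d(m-s)+\psi_d(m+s)=2m-\Phi_m(s)>2\delta.
\end{equation}
For $s\le\Lambda-m$ the inequality is (SA). For $s>\Lambda-m$ the second numerator in $\Phi_m$ is negative, so $\Phi_m(s)\le2(\Lambda^2-m^2-s^2)/\kappa\le\Phi_m(\Lambda-m)$ and the inequality holds again.

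Next, consider
\[
g(s):=\frac{\psi_d(m+s)-\psi_d(m-s)}2=s+\frac{\Lambda^2-(m-s)^2}{2\kappa}-\frac{\Lambda^2-(m+s)^2}{2(\kappa-2s)}.
\]
With $h:=\kappa-2s$ we have $\Lambda<m+s+h/2$, whence $\Lambda^2-(m+s)^2<(m+s)h+h^2/4$. Therefore
\[
g'(s)=1+\frac{m-s}{\kappa}+\frac{m+s}{h}-\frac{\Lambda^2-(m+s)^2}{h^2}>1-\frac12-\frac14>0.
\]
Also $g(0)=0$ and $g(s)\to+\infty$ as $s\to\kappa/2$. Thus $g$ is a homeomorphism of $[0,\kappa/2)$ onto $[0,\infty)$. For $0\le a\le\Lambda$ put $s(a):=g^{-1}(a)$. Then \eqref{eq:sum} gives \eqref{eq:psicond}, and Lemma \ref{lem:compression} gives \eqref{eq:weighted}. Moreover, $s(a)\le\Lambda$, because either $\kappa/2\le\Lambda$ or the formula for $g$ shows that $g(\Lambda)\ge\Lambda$.

For $a>\Lambda$ put $s(a):=s(\Lambda)$. This works because $\K(a)\subset\K(\Lambda)$: if $\|L\|\le\Lambda$ and $v\in\Ran\I$, then $|\I Lv-av|^2$ is nondecreasing in $a\ge\Lambda$. For $a<0$ put $s(a):=-s(-a)$ and use $\K(a)=-\K(-a)$.
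\end{proof}

\begin{corollary}\label{cor:cone}
In the context of Proposition \ref{prop:constraint}, for $L\in\K(a)$ and $v\in\mathcal D(A_0)$ we have
\begin{equation}\label{eq:cone}
\ip{(A-s(a)+L)v}{\Sigma v}\ge\varepsilon|v|^2.
\end{equation}
\end{corollary}
\begin{proof}
Let $s=s(a)$ and write $A-s+L=(A-s\C)+(L-s\I)$. By \eqref{eq:SigmaA}, $\Sigma(A-s\C)\ge D_a+\varepsilon$. Since $\Sigma$ is an isometry commuting with $D_a$,
\[
|\ip{(L-s\I)v}{\Sigma v}|\le|D_a^{-1/2}(L-s\I)v|\,|D_a^{1/2}v|\le\ip{D_av}{v}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:simple}
Let us verify \eqref{eq:simple}. The second implication is \eqref{eq:SA} at $s=0$. If $\kappa(\mu-\delta)\ge\Lambda^2$, then $\kappa\ge\Lambda^2/\mu>2(\Lambda-\mu)$ and $\kappa(\mu+s)^2>2s\Lambda^2$. The last inequality says that the second fraction in \eqref{eq:SA} is less than $\Lambda^2/\kappa$. Hence $\Phi(s)<2\Lambda^2/\kappa\le2(\mu-\delta)$.
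\end{remark}

\subsection{Extremal perturbations}

Fix $l\notin\mathsf I$ with $|\lambda_l-\alpha|=\mu+\kappa$. When (SA) fails, it is enough to couple $e_N$ and $e_{N+1}$ with the single mode $e_l$. In particular, no assumption on multiplicities is needed.

\begin{proposition}\label{prop:extremal}
Suppose that (SA) fails. Then there are an admissible $L$ and a nonzero $z\in\operatorname{span}\{e_N,e_{N+1},e_l\}$ such that $\Sigma L$ is self-adjoint and \eqref{eq:neutral} holds. The matrix of $L$ in the basis $e_j$ has finitely many nonzero entries.
\end{proposition}
\begin{proof}
Write $\{N,N+1\}=\{n_1,n_2\}$, where $\sigma_{n_1}=\sigma_l=-\sigma_{n_2}$.

First let $\kappa\le2(\Lambda-\mu)$. Put $Le_j:=\sigma_l\Lambda e_j$ for $j\in\mathsf I\cup\{n_2\}$, $Le_l:=-\sigma_l\Lambda e_l$, and $Le_j:=0$ otherwise. Then $L\in\K(\sigma_l\Lambda)$. The vector $z:=e_l+e_{n_2}$ satisfies $\ip{\Sigma z}{z}=0$ and $\ip{\Sigma(A+L)z}{z}=2\mu+\kappa-2\Lambda\le0$.

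Now let $\kappa>2(\Lambda-\mu)$ and let \eqref{eq:SA} fail for some $s$. Then $\mu\le\Lambda$ and $\kappa>0$, so $n_1,n_2\in\mathsf I$. Consider $\delta':=\mu-\Phi(s)/2$, computed with $\Lambda'$ in place of $\Lambda$, on the connected set $\mu\le\Lambda'\le\Lambda$, $0\le s\le\Lambda'-\mu$. It equals $\mu>0$ at $(\Lambda',s)=(\mu,0)$ and is at most $\delta$ somewhere. Decreasing $\Lambda$ only shrinks the admissible class, so we may assume that $0<\delta'\le\delta$ for $\Lambda'=\Lambda$ and some $s\in[0,\Lambda-\mu]$. Put
\[
x_1:=\mu-s,\qquad x_2:=\mu+s,\qquad d:=\mu+\kappa-s,\qquad t_i:=\psi_d(x_i).
\]
Then $|x_i|\le\Lambda<d$, $|t_i|\le\Lambda$ and $t_1+t_2=2\delta'$. The symmetric matrices
\[
S_i:=\begin{pmatrix}-t_i&-\sqrt{\Lambda^2-t_i^2}\\-\sqrt{\Lambda^2-t_i^2}&t_i\end{pmatrix},\qquad i=1,2,
\]
satisfy $S_i^2=\Lambda^2$ and $\det(\diag(x_i,d)+S_i)=dx_i-\Lambda^2-t_i(d-x_i)=0$. Since $d+t_i>0$, the kernel of $\diag(x_i,d)+S_i$ contains a vector $(1,c_i)$. Taking norms in $S_i(1,c_i)=-(x_i,dc_i)$, we get
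\[
c_i^2=\frac{\Lambda^2-x_i^2}{d^2-\Lambda^2}.
\]
From $d+x_2=2\mu+\kappa>2\Lambda$ we have $d^2+x_2^2>2\Lambda^2$, and so $c_2^2<1$. Put
\[
z=(z_1,z_2,z_3):=\Bigl(\sqrt{1-c_2^2},\ \sqrt{1+c_1^2},\ \sqrt{c_1^2+c_2^2}\Bigr).
\]
Then $z_1^2-z_2^2+z_3^2=0$ and $z_3^2=c_1^2z_1^2+c_2^2z_2^2$. Choose a unit vector $(u_1,u_2)$ with $u_iz_3=c_iz_i$, and define the isometry
\[
W\colon\RR^3\to\RR^2\oplus\RR^2,\qquad Wy:=\bigl((y_1,u_1y_3),(y_2,u_2y_3)\bigr).
\]
The symmetric matrix $S:=W^*(S_1\oplus S_2)W$ has norm at most $\Lambda$, and its upper left $2\times2$ block is $\diag(-t_1,-t_2)$. Since $Wz=(z_1(1,c_1),z_2(1,c_2))$, we have
\begin{equation}\label{eq:kernel}
(\diag(x_1,x_2,d)+S)z=0.
\end{equation}

Identify $\RR^3$ with the span of $e_{n_1},e_{n_2},e_l$. On this space $\Sigma=\sigma_l\diag(1,-1,1)$ and $\diag(x_1,x_2,d)=\Sigma(A-\sigma_ls)$. Let $a:=\sigma_l(t_2-t_1)/2\in[-\Lambda,\Lambda]$. Define $L$ as $\Sigma S$ on this space, as $a$ on the other intermediate modes, and as $0$ on the remaining modes. Then $\|L\|\le\Lambda$ and $\|\I L\I-a\I\|=\delta'\le\delta$. Finally, $\ip{\Sigma z}{z}=0$, and \eqref{eq:kernel} gives $\ip{\Sigma(A+L)z}{z}=0$.
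\end{proof}

\section{Nonoscillation under the optimal inequality}\label{sec:nonosc}

We use the framework of \cite{A}. Let $\vartheta$ be a continuous semiflow on a complete metric space $\Q$. A \textit{regulator problem} over $(\Q,\vartheta)$ consists of a control system and a family of quadratic forms,
\begin{gather}
\dot v=(\nu(\vartheta^tq)-A_0)v+B\xi,\label{eq:control}\\
\mathcal F_q(v,\xi)=\ip{F_1(q)v}{v}+2\ip{F_2(q)v}{\xi}+\ip{F_3(q)\xi}{\xi}.\notag
\end{gather}
Here $\xi$ belongs to a Hilbert space $\mathbb U$ and $B\in\mathcal L(\mathbb U;\HH)$. The real function $\nu$ and the operators $F_i$ are uniformly bounded and norm-continuous in $q$. The operators $F_1$ and $F_3$ are self-adjoint, and $F_3$ is uniformly positive-definite. The associated Hamiltonian system for $z=(v,\eta)\in\HH\times\HH$ is
\begin{equation}\label{eq:ham}
\dot v=H_1v+H_3\eta,\qquad\dot\eta=H_2v-H_1^*\eta,
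\end{equation}
where the following coefficients are evaluated at $\vartheta^tq$:
\[
H_1:=\nu-A_0-BF_3^{-1}F_2,\qquad H_2:=F_1-F_2^*F_3^{-1}F_2,\qquad H_3:=BF_3^{-1}B^*.
\]
Solutions are mild, that is, they are continuous and satisfy the equations when tested against vectors from $\mathcal D(A_0)$.

Let $\mathbb L^+(q)$ consist of the initial values of the solutions which are bounded on $[0,\infty)$. We say that there is a \textit{stable Lagrange bundle} if $J\mathbb L^+(q)=\mathbb L^+(q)^\perp$ for all $q$, where $J(v,\eta)=(-\eta,v)$, and the bounded solutions satisfy $|z(t)|\le Me^{-\varepsilon t}|z(0)|$ with common constants $M,\varepsilon>0$. The bundle is \textit{uniformly nonoscillating} if
\[
\mathbb L^+(q)=\{(v,-P(q)v)\ |\ v\in\HH\},\qquad P(q)=P(q)^*,\qquad\sup_q\|P(q)\|<\infty.
\]
It is \textit{of index $N$} if all the forms $V_q(v):=\ip{P(q)v}{v}$ are of index $N$. We put $K_0:=-F_3^{-1}(F_2+B^*P)$.

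\subsection{Stable Lagrange bundles}

Both the Hamiltonian system of \cite{A} and the one generated by \eqref{eq:G} split into planar systems. This gives existence and nonoscillation at the same time.

\begin{theorem}\label{th:diag}
Suppose that
\[
H_1=A-s(q)\C,\qquad H_2=-RD(q),\qquad H_3=R^{-1}D(q),
\]
where $R=r_I\I+r_C\C$ with constants $r_I,r_C>0$, and $D(q)=d_I(q)\I+d_C(q)\C$ is uniformly positive-definite. Suppose that for some $\varepsilon>0$ and all $q$,
\begin{equation}\label{eq:diagcond}
d_I(q)\le\mu-\varepsilon,\qquad d_C(q)+|s(q)|\le\mu+\kappa-\varepsilon.
\end{equation}
Then \eqref{eq:ham} has a uniformly nonoscillating stable Lagrange bundle of index $N$ with decay rate $\varepsilon$, and $P(q)$ is norm-continuous in $q$. The same holds in each space $\mathcal D(A_0^\beta)$, $\beta\ge0$, with the same constants. Moreover, every solution of \eqref{eq:control} with $\xi\in L_2(0,T;\mathbb U)$ satisfies
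\begin{equation}\label{eq:identity}
V_{\vartheta^Tq}(v(T))-V_q(v(0))+\int_0^T\mathcal F_{\vartheta^tq}(v,\xi)\,dt=\int_0^T|F_3^{1/2}(\xi-K_0v)|^2dt.
\end{equation}
\end{theorem}
\begin{proof}
Let $b_j(q)$, $d_j(q)$ and $r_j$ be the eigenvalues of $\Sigma H_1$, $D$ and $R$ on $e_j$. By \eqref{eq:SigmaA} and \eqref{eq:diagcond}, $b_j\ge d_j+\varepsilon$. In terms of the Fourier coefficients of $v$ and $\eta$, put $(x,y):=(v_j,\eta_j/r_j)$ for $j>N$ and $(x,y):=(\eta_j/r_j,-v_j)$ for $j\le N$. In both cases \eqref{eq:ham} becomes
\[
\dot x=-b_jx+d_jy,\qquad\dot y=-d_jx+b_jy.
\]
On the continuous functions $u\colon\Q\to[0,1]$ consider the map
\[
(\mathcal Tu)(q):=\int_0^\infty\exp\Bigl(-2\int_0^tb_j(\vartheta^\tau q)\,d\tau\Bigr)\,\bigl[d_j(1+u^2)\bigr](\vartheta^tq)\,dt.
\]
The function $\mathcal Tu$ is continuous by dominated convergence. Since the integral of $2b_j\exp(-2\int_0^tb_j)$ over $[0,\infty)$ equals $1$, we have
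\begin{equation}\label{eq:ubounds}
0<\inf_\Q\frac{d_j}{2b_j}\le\mathcal Tu\le\sup_\Q\frac{d_j}{b_j}<1,
\end{equation}
and $\mathcal T$ is a contraction in the uniform norm with constant $\sup d_j/b_j$. Along trajectories, its fixed point $u_j$ satisfies $\dot u_j=2b_ju_j-d_j(1+u_j^2)$. Hence $w:=y-u_jx$ satisfies $\dot w=(b_j-d_ju_j)w$, and on the line $w=0$ we have $\dot x=-(b_j-d_ju_j)x$. Since $b_j-d_ju_j\ge\varepsilon$, a planar solution is bounded on $[0,\infty)$ exactly when $w(0)=0$. In that case $|y(t)|\le|x(t)|\le e^{-\varepsilon t}|x(0)|$.

Let $P(q)$ be diagonal with entries $p_j:=r_j/u_j$ for $j\le N$ and $p_j:=-r_ju_j$ for $j>N$. By \eqref{eq:ubounds}, each $p_j$ is bounded and continuous, and $p_j\to0$ uniformly in $q$ as $j\to\infty$. So $P(q)$ is uniformly bounded and norm-continuous, and $V_q$ is of index $N$. The planar estimates are uniform in $j$. Summing them with the weights $\lambda_j^{2\beta}$, we see that $\mathbb L^+(q)$ is the graph of $-P(q)$ and obtain the decay estimate in every $\mathcal D(A_0^\beta)$. The graph of a bounded self-adjoint operator is Lagrange.

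For \eqref{eq:identity} put $\tilde\xi:=\xi+F_3^{-1}F_2v$. Then $\dot v=H_1v+B\tilde\xi$ and $\mathcal F=\ip{F_3\tilde\xi}{\tilde\xi}+\ip{H_2v}{v}$. The equation for $u_j$ gives $\dot p_j+2\sigma_jb_jp_j=d_jp_j^2/r_j+r_jd_j$. Integrating $\frac{d}{dt}(p_jv_j^2)$ and summing over $j$, we get
\[
V_{\vartheta^Tq}(v(T))-V_q(v(0))=\int_0^T\bigl(\ip{H_3Pv}{Pv}-\ip{H_2v}{v}+2\ip{B\tilde\xi}{Pv}\bigr)dt.
\]
Adding the integral of $\mathcal F$ completes the square.
\end{proof}

\begin{remark}
In \cite[Theorem 4.4]{A} the left-hand side of \eqref{eq:identity} is estimated from below by $c\int(|v|^2+|\xi|^2)$ with $c>0$. This needs a slight change of $P$, since that side vanishes along the bundle. With $R\Sigma$ in place of $P$, the last computation gives the lower bound
\[
\int_0^T\bigl(2\varepsilon\ip{Rv}{v}+|F_3^{1/2}(\tilde\xi+F_3^{-1}B^*R\Sigma v)|^2\bigr)dt.
\]
So the strict estimate holds for $(1-\theta)P(q)+\theta R\Sigma$ with any $\theta\in(0,1]$.
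\end{remark}

Let $a\colon\Q\to\RR$ be bounded and continuous. The problem studied in \cite{A} has $\mathbb U=\HH\times\HH$, $B(\xi_I,\xi_c)=\xi_I+\xi_c$, $\nu=\alpha-a$ and
\begin{equation}\label{eq:oldform}
\begin{split}
\mathcal F_q={}&\tau_1\bigl(|\I\xi_I-a(q)\I v|^2-\delta^2|\I v|^2\bigr)+\tau_2\bigl(|\C\xi_I|^2-\Lambda^2|\I v|^2\bigr)\\&+\tau_3\bigl(|\xi_c|^2-\Lambda^2|\C v|^2\bigr).
\end{split}
\end{equation}
We allow arbitrary multipliers $\tau_1,\tau_2,\tau_3>0$ and put
\[
d_I:=\sqrt{(\tau_1^{-1}+\tau_3^{-1})(\tau_1\delta^2+\tau_2\Lambda^2)},\qquad d_C:=\Lambda\sqrt{1+\tau_3/\tau_2}.
\]

\begin{theorem}\label{th:old}
Let $a_b\ge0$. For the problem \eqref{eq:oldform} the following are equivalent:
\begin{enumerate}
\item[1)] $d_I<\mu$ and $d_C+a_b<\mu+\kappa$;
\item[2)] there is a stable Lagrange bundle for every semiflow and every continuous $a$ with $|a|\le a_b$;
\item[3)] for all such data there is a uniformly nonoscillating stable Lagrange bundle, with all the properties listed in Theorem \ref{th:diag}.
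\end{enumerate}
\end{theorem}
\begin{proof}
A direct computation gives $H_1=A-a(q)\C$ and
\[
H_2=-(\tau_1\delta^2+\tau_2\Lambda^2)\I-\tau_3\Lambda^2\C,\qquad H_3=(\tau_1^{-1}+\tau_3^{-1})\I+(\tau_2^{-1}+\tau_3^{-1})\C.
\]
So $1)\Rightarrow3)$ follows from Theorem \ref{th:diag} with $D=(-H_2H_3)^{1/2}$ and $R=(-H_2H_3^{-1})^{1/2}$. The implication $3)\Rightarrow2)$ is trivial.

Suppose that 1) fails, and take the constant $a=\sigma_l\min\{a_b,\mu+\kappa\}$. The $j$th planar system has the eigenvalues $\pm(b_j^2-d_j^2)^{1/2}$. They lie on the imaginary axis for $j=N$ if $d_I\ge\mu$, and for $j=l$ if $d_C+a_b\ge\mu+\kappa$. Thus some bounded solution does not decay, and 2) fails.
\end{proof}

\begin{remark}
In \cite{A} one has $\tau_1=\tau_3=1$, $\tau_2=\mu^2/(4\Lambda^2)$ and $a_b=\Lambda+\delta$. Then 1) is \eqref{eq:oldsharp}. In general, the minimum of $d_I$ over $\tau_1$ is $\delta+\Lambda\sqrt{\tau_2/\tau_3}$. So for this $a_b$, suitable multipliers exist if and only if $\delta<\mu$ and
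\[
\kappa>\Lambda-(\mu-\delta)+\Lambda\sqrt{1+\Lambda^2/(\mu-\delta)^2}.
\]
In the example from the introduction the right-hand side is about $4.18$. Hence no choice of multipliers in \eqref{eq:oldform} reaches (SA).
\end{remark}

\subsection{The criterion for nonoscillation}

A regulator problem is \textit{adapted} to $a\colon\Q\to\RR$ if for each $q$ and each $L\in\K(a(q))$ there is a feedback $K\in\mathcal L(\HH;\mathbb U)$ with $BK=L$ and $\mathcal F_q(v,Kv)\le0$ for all $v$. For example, \eqref{eq:oldform} is adapted, with $Kv=(L\I v,L\C v)$. We can now prove the main result.

\begin{theorem}\label{th:main}
The following are equivalent:
\begin{enumerate}
\item[1)] condition (SA) holds;
\item[2)] for every semiflow and every continuous $a\colon\Q\to\RR$, some regulator problem adapted to $a$ has a uniformly nonoscillating stable Lagrange bundle of index $N$;
\item[3)] the strong cone condition holds, that is, there are $\varepsilon>0$ and a continuous $s\colon\RR\to[-\Lambda,\Lambda]$ such that \eqref{eq:cone} is satisfied for all $a\in\RR$, $L\in\K(a)$ and $v\in\mathcal D(A_0)$;
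\item[4)] every admissible operator is separating.
\end{enumerate}
In 2) one can take $\mathbb U=\HH$, $B=1$, $\nu(q)=\alpha-s(a(q))$ and $\mathcal F_q=\mathcal G_{a(q)}$ from Proposition \ref{prop:constraint}. All conclusions of Theorem \ref{th:diag} then hold.
\end{theorem}
\begin{proof}
$1)\Rightarrow2)$. The indicated problem is adapted, with $K=L$, by Proposition \ref{prop:constraint}. Write $s=s(a(q))$ and $D=D_{a(q)}$. Then $F_3=D^{-1}$, $F_2=-sD^{-1}\I$ and $F_1=s^2D^{-1}\I-D$. Hence $H_1=A-s\C$, $H_2=-D$ and $H_3=D$. The definition of $D_a$ gives \eqref{eq:diagcond}, and Theorem \ref{th:diag} applies.

$2)\Rightarrow4)$. Let $L\in\K(a)$. Take $\Q$ to be a point, and let $P$ and $K$ correspond to a problem given by 2). A bounded solution of \eqref{eq:ham} stays in $\mathbb L^+$, so $\eta(t)=-Pv(t)$ and
\begin{equation}\label{eq:closed}
\dot v=(H_1-H_3P)v=(\nu-A_0+BK_0)v.
\end{equation}
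Since $v(0)$ is arbitrary, all solutions of \eqref{eq:closed} decay. For $v(0)=v\in\mathcal D(A_0)$ the solution of \eqref{eq:closed} is classical. Differentiating $\ip{\eta(t)}{v}=-\ip{v(t)}{Pv}$ at $t=0$, we obtain the Riccati equation
\[
2\ip{H_1v}{Pv}-\ip{H_3Pv}{Pv}+\ip{H_2v}{v}=0.
\]
Completing the square, we get for all $\xi\in\mathbb U$
\[
2\ip{(\nu-A_0)v+B\xi}{Pv}+\mathcal F(v,\xi)=|F_3^{1/2}(\xi-K_0v)|^2.
\]
Put $\xi=Kv$. By density of $\mathcal D(A_0)$, every solution of $\dot v=(\nu-A_0+L)v$ satisfies
\[
V(v(T))-V(v(0))\ge\int_0^T|F_3^{1/2}(K-K_0)v|^2dt.
\]
Thus $V$ is nondecreasing. A periodic or constant solution has $Kv(t)=K_0v(t)$, so it solves \eqref{eq:closed} and must vanish. By item 1) of Lemma \ref{lem:inertia}, $L$ is separating.

$1)\Rightarrow3)$ is Corollary \ref{cor:cone}.

$3)\Rightarrow4)$. The form $\ip{\Sigma v}{v}$ increases along $\dot v=(A-s(a)+L)v$ at a rate of at least $2\varepsilon|v|^2$. So item 1) of Lemma \ref{lem:inertia} applies.

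$4)\Rightarrow1)$. If (SA) fails, Proposition \ref{prop:extremal} and Lemma \ref{lem:collision} give an admissible operator $\theta L$ which is not separating.
\end{proof}

\subsection{Inertial manifolds}

We use the following known result (see \cite[Section 3]{KLSZ} and \cite{Z}). Let $F\colon\HH\to\HH$ be bounded, globally Lipschitz and $C^1$. Suppose that there are $\varepsilon>0$ and a Borel function $\nu$ on $\HH$, with values in a compact subset of $(0,\infty)$, such that
\[
\ip{(\nu(u)-A_0+F'(u))v}{\Sigma v}\ge\varepsilon|v|^2\quad\text{for all }u\in\HH,\ v\in\mathcal D(A_0).
\]
Then \eqref{eq:nonlinear} has an inertial manifold, that is, an invariant Lipschitz graph over $\Ran\mathcal P_N$ with the exponential tracking property.

\begin{corollary}
1) Let (SA) hold and $\alpha>\Lambda$. Let $F$ be bounded and $C^1$, with $F'(u)\in\K(a(u))$ for all $u$ and some Borel function $a$. Then \eqref{eq:nonlinear} has an $N$-dimensional inertial manifold.

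2) Let (SA) fail and $\omega>1$. Then there is a smooth $F$, vanishing outside a ball, such that all $F'(u)$ are admissible for the constants $(\omega\Lambda,\omega\delta)$, $F(0)=0$, and $F'(0)$ is not separating. In particular, \eqref{eq:nonlinear} has no normally hyperbolic\footnote{We only use that, at an equilibrium, the normal spectrum of the linearization lies strictly to the left of the tangential spectrum.} $C^1$ inertial manifold of dimension $N$.
\end{corollary}
\begin{proof}
For 1), use \eqref{eq:cone} with $\nu(u):=\alpha-s(a(u))\in[\alpha-\Lambda,\alpha+\Lambda]$.

For 2), take a nonseparating $L\in\K(a)$ and put $F(u):=\phi(|u|)Lu$. Here $\phi\colon[0,\infty)\to[0,1]$ is smooth, equals $1$ near $0$ and has compact support. Taking $\phi$ to be a slowly varying function of $\ln r$, we can make $\sup|r\phi'(r)|$ arbitrarily small. Since $\|F'(u)-\phi(|u|)L\|\le\Lambda\sup|r\phi'(r)|$, the derivatives are admissible as stated. Any inertial manifold contains the equilibrium $0$, where normal hyperbolicity would force $L$ to be separating.
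\end{proof}

Finally, consider the model $A_0^{-\gamma}\dot v=(-A_0+L)v$ with $\gamma>0$ from \cite{KLSZ}, which covers Cahn--Hilliard and hyperviscous Navier--Stokes equations. Its strong cone condition is
\begin{equation}\label{eq:conegamma}
\ip{(\nu A_0^{-\gamma}-A_0+L)v}{\Sigma v}\ge\varepsilon|v|^2.
\end{equation}
For this model we do not determine the exact condition at a fixed $N$, but we obtain its optimal form as $\lambda_N\to\infty$. Let (SA$_\gamma$) denote (SA) with $\mu':=(1+\gamma)\mu$ and $\kappa':=(1+\gamma)\kappa$ in place of $\mu$ and $\kappa$.

\begin{proposition}
Let $\omega>1$, and let $\alpha$ be sufficiently large in terms of $\gamma,\mu,\kappa,\Lambda,\delta,\omega$.

1) If (SA$_\gamma$) holds, then \eqref{eq:conegamma} holds for all $a\in\RR$ and $L\in\K(a)$, with a common $\varepsilon>0$ and a continuous function $\nu=\nu(a)$ bounded between positive constants.

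2) If (SA$_\gamma$) fails, then for some $L$ admissible for $(\omega\Lambda,\omega\delta)$ the $N$th and $(N+1)$st eigenvalues of $A_0^\gamma(A_0-L)$ have equal real parts.
\end{proposition}
\begin{proof}
1) Take $\varepsilon$ and $s=s(a)$ from Proposition \ref{prop:constraint} for $\mu',\kappa'$, and put $\nu:=\alpha^\gamma(\alpha-s)$. For $\alpha>\Lambda$ the function $h(\lambda):=\nu\lambda^{-\gamma}-\lambda+s$ is decreasing. As $\alpha\to\infty$ we have $h(\alpha+t)\to-(1+\gamma)t$, uniformly in $|s|\le\Lambda$ and $|t|\le\mu+\kappa$. So for large $\alpha$,
\[
\Sigma h(A_0)\ge\mu'\I+(\mu'+\kappa')\C-\varepsilon/2.
\]
The proof of Corollary \ref{cor:cone}, with $h(A_0)$ in place of $A$, gives \eqref{eq:conegamma} with $\varepsilon/2$.

2) Let $L$ and $z$ be given by Proposition \ref{prop:extremal} for the operator $(1+\gamma)A_0$. Then
\[
\ip{\Sigma((1+\gamma)A+\omega L)z}{z}\le-(\omega-1)\mu'|z|^2.
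\]
The operator $\tilde L:=\omega A_0^{\gamma/2}LA_0^{\gamma/2}$ is bounded, and $\Sigma\tilde L$ is self-adjoint. The vector $z$ involves only modes with $|\lambda_j-\alpha|\le\mu+\kappa$. Therefore $\alpha^{-\gamma}\ip{\Sigma(\alpha^{1+\gamma}-A_0^{1+\gamma}+\tilde L)z}{z}$ differs from the left-hand side above by $O(\alpha^{-1})|z|^2$, and it is negative for large $\alpha$. Since $\ip{\Sigma z}{z}=0$, the constant $\alpha^{1+\gamma}$ may be replaced by any other. So Lemma \ref{lem:collision} applies to $A_0^{1+\gamma}$ and $\tilde L$. It remains to note that $A_0^{1+\gamma}-\theta\tilde L$ and $A_0^\gamma(A_0-\theta\omega L)$ have the same eigenvalues.
\end{proof}

\begin{thebibliography}{9}
\bibitem{A} M.M.~Anikushin, Inertial manifolds via spatial averaging: a control-theoretic perspective. arXiv:2503.11161 (2025).

\bibitem{FJN} R.~Fabbri, R.~Johnson and C.~N\'u\~nez, On the Yakubovich frequency theorem for linear non-autonomous control processes. \textit{Discrete Contin. Dyn. Syst.} \textbf{9} (2003), 677--704.

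\bibitem{GLR} I.~Gohberg, P.~Lancaster and L.~Rodman, \textit{Indefinite Linear Algebra and Applications}. Birkh\"auser, Basel, 2005.

\bibitem{KLSZ} A.~Kostianko, X.~Li, C.~Sun and S.~Zelik, Inertial manifolds via spatial averaging revisited. \textit{SIAM J. Math. Anal.} \textbf{54} (2022), 268--305; arXiv:2006.15663.

\bibitem{MPS} J.~Mallet-Paret and G.R.~Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions. \textit{J. Amer. Math. Soc.} \textbf{1} (1988), 805--866.

\bibitem{MO} A.W.~Marshall and I.~Olkin, Matrix versions of the Cauchy and Kantorovich inequalities. \textit{Aequationes Math.} \textbf{40} (1990), 89--93.

\bibitem{Mik} M.~Miklav\v{c}i\v{c}, A sharp condition for existence of an inertial manifold. \textit{J. Dynam. Differential Equations} \textbf{3} (1991), 437--456.

\bibitem{Rom} A.V.~Romanov, Sharp estimates of the dimension of inertial manifolds for nonlinear parabolic equations. \textit{Russian Acad. Sci. Izv. Math.} \textbf{43} (1994), 31--47.

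\bibitem{Z} S.~Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs. \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{144} (2014), 1245--1327; formula numbers as in arXiv:1303.4457.
\end{thebibliography}

\end{document}
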